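\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An Exact Threshold for Decision-Related Signatures in Fast-Slow
Dynamics: Switch Counting under Arbitrary Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sequences of decisions can show hysteresis (T1), recurrent switching (T2),
abrupt shifts (T3), and retention (T4). A FitzHugh--Nagumo system with a
binary readout was recently proposed as a common generator of these
signatures, with T1--T3 supported by numerical examples. We prove that its
observable behavior is divided by one explicit curve. Let $\nu$ be the
feedback parameter and $\delta$ the timescale ratio. For $\delta\le4$ the
curve is $\nu_*=3/(1+\sqrt{1+2\delta})$, and a second closed formula covers
$\delta\ge4$. If $\nu\ge\nu_*$, then under every protocol the number of
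output switches exceeds the number of sign changes of an effective input by
at most two. If $\nu<\nu_*$, an input of one sign can cause infinitely many
switches. Neither statement requires timescale separation or slow forcing.
A positive retention margin exists exactly when $\nu>\max\{1,\nu_*\}$, and
there we bound the hysteresis width and the duration of the shift. For small
$\delta$, recurrent switching is proved up to distance $e^{-1/(3\delta)}$
from the curve. In an explicit window just below it, a single parameter set
and a single readout generate all four signatures.
\end{abstract}

\maketitle

\section{Introduction}

A choice made repeatedly depends on its own past. Subjects tend to keep a
previous response, and their choice sequences have structure that
independent trials cannot reproduce \cite{akaishi,scherbaum}. Isik and
Demirci \cite{source} grouped such behavior into four signatures:
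direction-dependent switching (T1), recurrent switching (T2), an abrupt
localized shift (T3), and prolonged retention (T4). They argued that a
FitzHugh--Nagumo (FHN) system \cite{fitzhugh}, observed through a threshold,
suffices to generate all four. Their evidence for T1--T3 is numerical, and
T4 is derived near an attracting equilibrium. They left open where in
parameter space the signatures occur and how robust they are.

Much is known about this system at constant input. There are criteria for
the absence and the number of limit cycles \cite{kaumann,sugie,chenxie},
detailed bifurcation diagrams \cite{rocsoreanu}, and a theory of relaxation
and canard cycles \cite{krupa,chenduanli}. Time-dependent inputs have mainly
been treated asymptotically or numerically, in work on delayed Hopf
bifurcation \cite{baer}, spike adding \cite{melland}, and rate-induced
excitation \cite{deeley}. For sinusoidal forcing, the effective input used
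below and the limiting value $\nu=3/2$ can already be read from the
folded-singularity conditions of Ref.~\cite{melland}. We ask instead what
can be said about all protocols at once, at a fixed timescale ratio.

Our method draws on two earlier ideas. The first is that totally positive
linear systems do not create sign changes
\cite{polya,schwarz,margaliot,grussler}. The FHN system is not cooperative in
its natural variables, but we show that, after a shear, each of its
solutions satisfies a linear system of this kind when $\nu\ge\nu_*$. The
second is the existence of invariant algebraic curves of the autonomous
system, classified by Demina \cite{demina}. The boundary $\sigma=0$ used
below becomes such a curve when $\nu=\nu_*$, $\delta\le4$, and the input is
neutral. We do not claim that curve as new. To our knowledge, its role as the
exact threshold for switching under arbitrary forcing has not been noted.

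This article makes three contributions. First, it gives a closed-form
necessary and sufficient condition for the input to bound the number of
output switches (Theorem~\ref{thm:count}). Second, it proves each signature
for a whole class of protocols, with quantitative bounds
(Theorems~\ref{thm:T1}--\ref{thm:T4}). Third, it exhibits an open set of
parameters at each point of which all four signatures occur
(Theorem~\ref{thm:all}). The results are analytical, and they concern the
model rather than any cognitive mechanism.

\section{Mathematical organization of the driven system}

We begin with the latent dynamics. This section reduces the protocol to one
scalar input, introduces the critical feedback $\nu_*$, and proves the
estimates needed for the observable statements.

\subsection{Model and notation}

The model of Ref.~\cite{source} is
\begin{equation}
\varepsilon\dot s=s-\frac{s^3}{3}-d+W(t),\qquad
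\dot d=\rho(s+\mu-\nu d),
\label{eq:model}
\end{equation}
with $\varepsilon,\rho,\nu>0$. A \emph{protocol} is a continuous, piecewise
$C^1$ function $W$. Set
\begin{gather*}
\delta=\varepsilon\rho,\qquad b=\delta\nu,\qquad \beta=\frac b3,\qquad
a=1-b,\\
A=1-\frac1\nu,\qquad g(s)=\frac{s^3}{3}-As,
\end{gather*}
and write $\alpha=\sqrt A$ when $\nu>1$. The centered input and the
\emph{effective input} are
\begin{equation}
w=W-\frac{\mu}{\nu},\qquad u=w+\frac{\dot W}{\rho\nu}.
\label{eq:u}
\end{equation}
Every piecewise continuous $u$ comes from a protocol, obtained by solving
$\dot w=\rho\nu(u-w)$.

Primes denote derivatives in $\tau=t/\varepsilon$. With $v=d-W$,
Eq.~\eqref{eq:model} becomes
\begin{equation}
s'=s-\frac{s^3}{3}-v,\qquad v'=b\Big(\frac s\nu-v-u\Big).
\label{eq:sv}
\end{equation}
In terms of $p=s'$ it reads
\begin{equation}
s'=p,\qquad p'=(a-s^2)p+b\,[u-g(s)].
\label{eq:sp}
\end{equation}
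The system is symmetric under $(s,p,u)\mapsto-(s,p,u)$. A state with $p=0$
is called a \emph{rest state}. We also put $U_f=\max_{s\le0}g(s)$. This is
the fold value $\frac23\alpha^3$ if $\nu>1$, and zero otherwise.

\begin{lemma}[Confinement]
\label{lem:box}
Let $L\ge3$ and $V_L=L^3/3-L$. The rectangle
$Q_L=\{|s|\le L,\ |v|\le V_L\}$ is forward invariant while
$|u|\le V_L-L/\nu$. A solution in $Q_L$ with $u\ge U_f+\eta$, $\eta>0$,
cannot keep $s\le0$ for a fast time longer than $2(V_L+bL)/(b\eta)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:sv}, the field points weakly inward on each side of $Q_L$.
The second claim follows by integrating
\begin{equation}
(bs-v)'=b\,[u-g(s)].
\label{eq:balance}
\end{equation}
\end{proof}

In particular, solutions exist for all forward time, and bounded inputs give
bounded solutions.

\subsection{Sheared coordinates and the critical feedback}

For $\lambda>0$ and $\theta\in\mathbb R$, let $X=s-\theta$ and
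$\sigma=p+\lambda X$. Substitution in Eq.~\eqref{eq:sp} gives
\begin{equation}
\begin{aligned}
X'&=-\lambda X+\sigma,\\
\sigma'&=q_{\lambda,\theta}(s)\,X+(a+\lambda-s^2)\,\sigma
        +b\,[u-g(\theta)],
\end{aligned}
\label{eq:shear}
\end{equation}
where
\begin{equation*}
q_{\lambda,\theta}(s)=\lambda(s^2-a-\lambda)
-b\Big[\frac{s^2+s\theta+\theta^2}{3}-A\Big].
\end{equation*}
Along a given solution, Eq.~\eqref{eq:shear} is a linear system with
time-dependent coefficients. It is cooperative if $q_{\lambda,\theta}\ge0$.
For $\theta=0$,
\begin{equation}
q_{\lambda,0}(s)=(\lambda-\beta)s^2+(b-\lambda)(1+\lambda)-\delta .
\label{eq:q0}
\end{equation}
The choice $\lambda=\beta$ makes this coefficient constant. With
$c=1-2\beta$ it yields
\begin{equation}
s'=\sigma-\beta s,\qquad
\sigma'=(c-s^2)\sigma+b(\gamma s+u),\qquad
\gamma=\frac23-\frac1\nu+\frac{2\delta\nu}{9}.
\label{eq:normal}
\end{equation}
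Define the \emph{critical feedback}
\begin{equation}
\nu_*(\delta)=
\begin{cases}
\dfrac{3}{1+\sqrt{1+2\delta}}, & 0<\delta\le4,\\[3mm]
\dfrac{2\sqrt\delta-1}{\delta}, & \delta\ge4 .
\end{cases}
\label{eq:nustar}
\end{equation}
Note that $\nu_*<3/2$, and that $\nu_*>1$ exactly when $\delta<3/2$.

\begin{lemma}[Sign of the coupling]
\label{lem:q}
Let $D(b)=\max_{\lambda\ge\beta}(b-\lambda)(1+\lambda)$.
\begin{enumerate}
\item[(i)] $\nu\ge\nu_*$ if and only if $\delta\le D(b)$. In that case
$q_{\lambda,0}\ge0$ on $\mathbb R$ for some $\lambda>0$. If $\nu<\nu_*$,
then $\gamma<0$. For $\delta\le4$, $\gamma$ has the sign of $\nu-\nu_*$.
\item[(ii)] If $\nu>\max\{1,\nu_*\}$, then $\gamma>0$. Put
\begin{equation}
m=\min\Big\{\alpha,\ \frac{\sqrt{1+12\gamma}-1}{2}\Big\},\qquad
U_0=g(-m)>0 .
\label{eq:m}
\end{equation}
For $|\theta|\le m$ and $\lambda=b(2+|\theta|)/6$, we have
$q_{\lambda,\theta}\ge0$ on $\mathbb R$.
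\item[(iii)] If $\nu>1$ and $\delta\nu^2\ge2$, then
$q_{b/2,-\alpha}\ge0$ on $\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maximizer is $\lambda=\max\{\beta,(b-1)/2\}$. Hence
$D(b)=2\beta(1+\beta)$ for $b\le3$ and $D(b)=(b+1)^2/4$ for $b\ge3$. This
function is increasing, with $D(3)=4$, and solving $D(\delta\nu)=\delta$
gives Eq.~\eqref{eq:nustar}. Equation~\eqref{eq:q0} gives the claim about
$q_{\lambda,0}$. Next, $b\gamma=2\beta(1+\beta)-\delta\le D(b)-\delta$, which
is negative for $\nu<\nu_*$. Finally, $\gamma$ increases with $\nu$ and
vanishes at $3/(1+\sqrt{1+2\delta})$.

(ii) For $\delta\le4$, $\gamma>0$ by (i). For $\delta>4$ and $\nu>1$,
$\gamma>-\frac13+\frac89$. Since
$q_{\lambda,\theta}(s)=q_{\lambda,-\theta}(-s)$, it suffices to take
$\theta=-j$ with $0\le j\le m<1$. Then
\begin{equation*}
q_{\lambda,-j}(s)=\frac{bj}{6}(s+1)^2
+b\Big[\gamma-\frac{j+j^2}{3}+\frac{bj(2-j)}{36}\Big],
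\end{equation*}
and $j+j^2\le3\gamma$ by the definition of $m$.

(iii) Here
$q_{b/2,-\alpha}(s)=\frac b6(s+\alpha)^2+\frac{b}{4\nu}(\delta\nu^2-2)$.
\end{proof}

A cooperative linear system with nonnegative forcing preserves the
nonnegative quadrant. Equation~\eqref{eq:shear} therefore gives the
following.

\begin{lemma}[Invariant cones]
\label{lem:cone}
Suppose $q_{\lambda,\theta}\ge0$. Then $\{X\le0,\ \sigma\le0\}$ is forward
invariant while $u\le g(\theta)$, and $\{X\ge0,\ \sigma\ge0\}$ is forward
invariant while $u\ge g(\theta)$.
\end{lemma}

For $\nu>\max\{1,\nu_*\}$ we define the \emph{committed sets}
\begin{equation*}
\mathcal K_-=\Big\{s\le-m,\ \ p+\frac{b(2+m)}{6}(s+m)\le0\Big\},\qquad
\mathcal K_+=-\mathcal K_- .
\end{equation*}
Thus $\mathcal K_-$ is invariant while $u\le U_0$, and $\mathcal K_+$ is
invariant while $u\ge-U_0$.

\subsection{Release and fast rise}

The cones prevent transitions. The next two lemmas produce them.

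\begin{lemma}[Release]
\label{lem:release}
(i) If $\nu<\nu_*$, there are $\eta>0$ and $s_0<-1$ such that, under
$u\equiv-\eta$, every rest state with $s\le s_0$ reaches $s>0$.
(ii) If $\gamma=0$, then under any constant $u>0$ every sufficiently
negative rest state reaches $s>0$.
\end{lemma}

\begin{proof}
We use Eq.~\eqref{eq:normal} with $h=-\gamma\ge0$ and a constant input
$\bar u$. Take $\bar u=0$ in case (i) and $\bar u>0$ in case (ii). For $s<0$,
\begin{equation*}
\sigma'=(c-s^2)\sigma+b(h|s|+\bar u),\qquad f_0:=b(h+\bar u)>0 .
\end{equation*}
Start at rest at $s=-\ell$, with $\ell$ large, so that
$\sigma(0)=-\beta\ell$. While $\sigma<0$ and $\tau\le1$, we have
$s\le-\ell e^{-\beta}$. Hence $|\sigma|'\le-K|\sigma|-f_0$ with
$K=\ell^2e^{-2\beta}-c$. Since $\beta\ell e^{-K}<f_0(1-e^{-K})/K$ for large
$\ell$, the variable $\sigma$ vanishes before $\tau=1$. During this phase
$g(s)<0$, so $p>0$ by Eq.~\eqref{eq:sp}. Afterwards $\sigma>0$ and
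$p>\beta|s|$ as long as $s<0$.

Consequently, either $s$ crosses zero with $p=\sigma>0$, or $s\to0^-$ as
$\tau\to\infty$. In case (ii) the second alternative contradicts
Eq.~\eqref{eq:balance} and boundedness. In case (i), the ratio
$R=\sigma/|s|>0$ satisfies
\begin{equation*}
R'=P(R)-s^2R,\qquad
P(R)=R^2+(1-\beta)R+bh=\delta-(b-\beta-R)(1+\beta+R).
\end{equation*}
By Lemma~\ref{lem:q}(i), $P\ge\delta-D(b)>0$ on $[0,\infty)$. So
$P(R)\ge\kappa_0(1+R^2)$ there for some $\kappa_0>0$. If $s\to0^-$, then
eventually $R'\ge\kappa_0(1+R^2)/2$. Thus $R$ blows up in finite time, which
is impossible while $s<0$.

To finish (i), fix such a starting point $s_0<-1$, with $g<-1$ on
$(-\infty,s_0]$. By continuous dependence, for $u\equiv-\eta$ with a small
$\eta\in(0,1)$ its orbit still reaches $s=0$ along an arc in $p>0$ and crosses
transversally. An orbit starting at rest to the left of $s_0$ reaches $s_0$
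with $p>0$, because $g<-\eta$ there. It cannot intersect the first arc, so
it stays above it and also crosses $s=0$.
\end{proof}

\begin{lemma}[Fast rise]
\label{lem:rise}
Let $\nu>1$ and $\omega=1/\nu-b$. Suppose that $s=0$ and $p\ge0$ at some
time, and that $u\ge u_1>0$ from then on. Then $s$ increases strictly to
$\alpha$ within the fast time $T(u_1)$ defined by
\begin{equation*}
b\,u_1\,\frac{e^{\omega T}-1-\omega T}{\omega^2}=\alpha ,
\end{equation*}
where the fraction means $T^2/2$ if $\omega=0$. If $\delta\nu^2<1$, then
\begin{equation}
T(u_1)\le\frac1\omega\ln\Big(2+\frac{2\alpha\omega^2}{b\,u_1}\Big).
\label{eq:T}
\end{equation}
\end{lemma}

\begin{proof}
On $[0,\alpha]$ we have $g\le0$ and $a-s^2\ge\omega$. Thus $p$ becomes and
stays positive, and $p'\ge\omega p+bu_1$. Integrate twice. If
$\delta\nu^2<1$, then $\omega>0$, and Eq.~\eqref{eq:T} follows from
$e^x-1-x\ge e^x/2-1$.
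\end{proof}

\section{From latent dynamics to switch counts}

We now pass to the binary record. The main theorem shows that the sign
condition of Lemma~\ref{lem:q}(i) is both necessary and sufficient for a
bound on the number of switches.

\subsection{Observation operator}

The output in Ref.~\cite{source} is $y=+1$ if $z=s-\kappa d-\theta>0$, and
$y=-1$ otherwise. Unless stated otherwise we use the baseline choice
$\kappa=\theta=0$ made there.

For a function $f$ on a time window, let $S(f)$ be the supremum of all $n$
for which there are times $t_0<\dots<t_n$ with $f(t_{i-1})f(t_i)<0$ for
every $i$. The number of switches is $N=S(z)$. Contacts with the threshold
that do not change the sign of $z$ are not counted.

\subsection{The switching threshold}

\begin{theorem}[Exact threshold]
\label{thm:count}
Let $\varepsilon,\rho,\nu>0$ and $\mu\in\mathbb R$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\nu\ge\nu_*$, then for every protocol, initial state, and
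time window,
\begin{equation}
N\le S(u)+2 .
\label{eq:count}
\end{equation}
If the initial state is a rest state with $s<0$, then $n$ switches require
$u$ to take $n$ alternating signs, the first one positive.
\item[(b)] If $\nu<\nu_*$, there are $M>\eta>0$ with the following property.
For every initial state there is a protocol with $-M\le u\le-\eta$ and
$-M\le w\le-\eta$ for which $N=\infty$.
\item[(c)] If $\nu>\max\{1,\nu_*\}$, then (a) holds for every readout with
$\kappa=0$ and $|\theta|\le m$, with $s-\theta$ and $u-g(\theta)$ in place
of $s$ and $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) and (c). By Lemma~\ref{lem:q}, we can choose $\lambda$ so that
$q=q_{\lambda,\theta}\ge0$. Fix a solution, let the window start at
$\tau=0$, and regard Eq.~\eqref{eq:shear} as a linear system along that
solution. Let $(\phi,\psi)$ solve its homogeneous part, with $\phi(0)>0$ and
$\psi(0)\ge0$. Cooperativity gives $\psi\ge0$, and therefore $\phi>0$. Put
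\begin{equation*}
Z=\sigma\phi-X\psi,\qquad
E(\tau)=\exp\Big(-\int_0^\tau(a-s^2)\,d\tau'\Big).
\end{equation*}
Differentiation gives P\'olya's factorization \cite{polya},
\begin{equation}
\Big(\frac X\phi\Big)'=\frac{Z}{\phi^2},\qquad
(EZ)'=b\,E\phi\,[u-g(\theta)] .
\label{eq:polya}
\end{equation}
Suppose that $X$ has alternating signs at $n+1$ times. By the first
identity, $Z$ has alternating signs at $n$ intermediate times. By the
second, $u-g(\theta)$ has alternating signs at $n-1$ times. This proves
Eq.~\eqref{eq:count}.

For a rest state with $X(0)<0$ we have $\sigma(0)<0$. We may then take
$(\phi,\psi)(0)=-(X,\sigma)(0)$, so that $Z(0)=0$. If there are $n$ switches,
$X$ takes the signs $-,+,-,\dots$ at $n+1$ times starting from $0$. Then $Z$
takes the signs $+,-,\dots$ at $n$ times. Because $Z(0)=0$, so does
$u-g(\theta)$.

(b) Take $\eta$ and $s_0$ from Lemma~\ref{lem:release}(i). Let $\mathcal G$
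be the set of states with $s<-1$ from which the input $-\eta$ leads to
$s>0$. It is open and contains all rest states with $s\le s_0$. Choose
$M>\eta$ so large that $g(s)=-M$ has a single root $s_M$, with $s_M\le s_0$.

Under $u\equiv-M$, every solution enters $\mathcal G$. Indeed, at a local
minimum of $s$ we have $p=0$ and $p'\ge0$, so $g(s)\le-M$ and $s\le s_M$. If
$s$ has no local minimum, it is eventually monotone, and the bounded
solution converges to the equilibrium $(s_M,0)\in\mathcal G$.

Now apply $-M$ until the state is in $\mathcal G$, then $-\eta$ until $s>0$,
and repeat. The speed is bounded and each round moves $s$ by at least $1$,
so the changes of input do not accumulate. This gives $N=\infty$. Finally,
$\dot w=\rho\nu(u-w)$ keeps $w$ in $[-M,-\eta]$ if it starts there.
\end{proof}

For $\nu\ge\nu_*$, the theorem has three immediate consequences.
\begin{itemize}
\item At constant $W$, no periodic orbit crosses the threshold.
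\item An increasing linear ramp from a negative rest state gives at most one
switch, whatever its rate, because $u$ is increasing.
\item A sinusoidal or triangular sweep gives at most $2n+2$ switches in $n$
periods, whatever its amplitude, offset, and frequency. Indeed, $u$ then has
one rising and one falling arc per period.
\end{itemize}

\section{Model-generated signatures}

Theorem~\ref{thm:count} limits how often the output can change. We next
determine where the changes occur, how long they take, and when they recur.

\subsection{Protocol classes}

A \emph{sweep of rate at most $r$} consists of a nondecreasing leg followed
by a nonincreasing leg, with $|\dot W|\le r$. The legs need not be linear.
We write
\begin{equation*}
k=\frac{r}{\rho\nu},
\end{equation*}
so that $w\le u\le w+k$ on the first leg and $w-k\le u\le w$ on the second.
By Lemma~\ref{lem:box} and symmetry, a switch must occur on a leg that
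remains far enough beyond the corresponding fold for long enough.

\subsection{T1: direction-dependent switching}

\begin{theorem}[Hysteresis]
\label{thm:T1}
Let $\nu>\max\{1,\nu_*\}$ and $k<U_0$. Consider a sweep of rate at most $r$
starting in $\mathcal K_-$. Suppose that a switch occurs on the first leg,
at least $\varepsilon T(U_0-k)$ time units before its end. Then each leg
contains at most one switch, and
\begin{equation*}
W^\uparrow_{\rm sw}\ge\frac\mu\nu+U_0-k,\qquad
W^\downarrow_{\rm sw}\le\frac\mu\nu-U_0+k .
\end{equation*}
In particular, the hysteresis width is at least $2U_0-2r/(\rho\nu)>0$.
\end{theorem}

\begin{proof}
While $w\le U_0-k$ we have $u\le U_0$, and the state stays in
$\mathcal K_-$. Hence $w\ge U_0-k$ at the first switch, and $u\ge U_0-k>0$
for the rest of the leg. At the switch $s=0$ and $p\ge0$. By
Lemma~\ref{lem:rise}, $s$ increases to $\alpha\ge m$, where the state lies
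in $\mathcal K_+$. It stays there while $u\ge-U_0$. This covers the rest of
the first leg, and the second leg while $w\ge-U_0+k$. The mirror argument
applies to the downward switch.
\end{proof}

\subsection{T2: recurrent switching}

For $\nu\ge\nu_*$, repeated switching requires repeated sign changes of
$u$. When the timescales are separated, the system generates its own
switches almost immediately below $\nu_*$.

\begin{theorem}[Recurrence]
\label{thm:T2}
Fix $\nu_0>0$, $\vartheta\in(0,1)$, and $L\ge3$ with $V_L\ge(L+1)/\nu_0$.
There are $\delta_0,C>0$ such that the following holds whenever
\begin{equation*}
\delta<\delta_0,\qquad \nu_0\le\nu\le\nu_*-e^{-1/(3\delta)} .
\end{equation*}
Put $h=-\gamma>0$. Under any protocol with $|u|\le\vartheta h$, every
solution starting in $Q_L$ with $|s|\ge\sqrt3$ visits $s=\sqrt3$ and
$s=-\sqrt3$ alternately. Each passage takes time at most $C/\rho$ and
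contains exactly one switch. For constant $W$ in this band there is a
periodic orbit of this type.
\end{theorem}

\begin{proof}
We may assume $\vartheta\ge4/5$. All constants and $o(1)$ terms are uniform
as $\delta\to0$. Since $\nu<\nu_*<3/2$, we have $b\le3\delta/2$ and
\begin{equation}
\frac1{\nu_0}\ge h=(\nu_*-\nu)\Big(\frac{1}{\nu\nu_*}+\frac{2\delta}{9}\Big)
\ge\frac49\,e^{-1/(2b)} .
\label{eq:h}
\end{equation}
By Lemma~\ref{lem:box} the solution stays in $Q_L$, so $\sigma$ in
Eq.~\eqref{eq:normal} is bounded. By symmetry it suffices to follow one
passage starting from $s\ge\sqrt3$.

\emph{Step 1: $\sigma$ becomes nonpositive.} While $\sigma>0$ we have
$s\ge\sqrt3\,e^{-\beta\tau}$. This exceeds $\sqrt2$ for $\tau\le0.6/b$,
because $\frac32\ln\frac32>0.6$. In this range $\sigma'\le-\sigma-0.4\,bh$.
By Eq.~\eqref{eq:h}, $e^{-0.6/b}=o(bh)$. Hence $\sigma\le0$ at some time
$\tau\le0.6/b$ at which $s\ge\sqrt2$.

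\emph{Step 2: passage from there to $s=1/2$.} Put $n=-\sigma$. Then
\begin{equation*}
n'=(c-s^2)n+b(hs-u),\qquad s'=-(n+\beta s).
\end{equation*}
Let $s_1=(1+\vartheta)/2\ge0.9$ and $s_2=(3+\vartheta)/4$. For small
$\delta$ we have $s_2^2<c$. While $s\ge s_1$, the term $hs-u$ is at least
$(1-\vartheta)h/2$. So $n$ stays nonnegative and $s$ decreases. Use
$\zeta=-s$ as the independent variable. On $s_1\le s\le s_2$,
\begin{equation*}
(n+\beta)\frac{dn}{d\zeta}\ge\frac{(1-\vartheta)\,bh}{2}.
\end{equation*}
The value $n_1$ of $n$ at $s_1$ thus satisfies
$n_1^2/2+\beta n_1\ge(1-\vartheta)^2bh/8$. Therefore $n_1$ is at least a
constant times $\min\{h,\sqrt{bh}\}$, and Eq.~\eqref{eq:h} gives
\begin{equation*}
\frac{bh}{n_1}=O(\sqrt b),\qquad \beta\ln n_1\ge-\frac16-o(1).
\end{equation*}
On $1/2\le s\le s_1$, the quantity $c-s^2$ is bounded away from zero. As
long as $n\ge n_1$, we have $n'\ge[c-s^2-O(\sqrt b)]\,n>0$. Hence $n$ keeps
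increasing, and
\begin{equation*}
\frac{d}{d\zeta}\,(n+\beta\ln n)\ge1-s^2-o(1).
\end{equation*}
Since $n$ is bounded, $\beta\ln n\le o(1)$. At $s=1/2$ we obtain
\begin{equation*}
n\ge\int_{0.5}^{0.9}(1-x^2)\,dx-\frac16-o(1)=0.032-o(1).
\end{equation*}
This step takes fast time at most $\beta^{-1}\ln(2L)$, because
$s'\le-\beta s$.

\emph{Step 3: the jump.} At $s=1/2$ we have $-p\ge n\ge0.03$. While
$-p\ge0.01$, Eq.~\eqref{eq:sp} gives $dp/ds=1-s^2+O(b)$. Thus
\begin{equation*}
-p(s)=-p(\tfrac12)+\int_s^{1/2}(1-x^2)\,dx+O(b).
\end{equation*}
The integral is nonnegative on $[-\sqrt3,1/2]$ and equals $11/24$ at $s=0$.
So $s$ decreases to $-\sqrt3$ in bounded fast time, and it crosses zero with
$p\le-1/3$.

The whole passage contains one switch and takes fast time $O(1/b)$, that is,
time $O(1/\rho)$. For constant $W$, the estimate of Step 3 also carries the
segment $\{s=0,\ 1/3\le p\le V_L\}$ to $s=\sqrt3$. The return map of this
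segment is continuous, since all crossings are transversal, and it maps the
segment into itself. It therefore has a fixed point.
\end{proof}

A linear ramp that crosses the band at rate $r$, starting from such a state,
thus produces at least $\lfloor2\vartheta h\rho/(Cr)\rfloor$ switches. The
Hopf spectral boundaries of Ref.~\cite{source} lie at $w=\pm u_H$, where
\begin{equation}
u_H=g(-\sqrt a)=\sqrt a\,\Big(\gamma+\frac b9\Big).
\label{eq:uH}
\end{equation}
For fixed $\nu<3/2$ we have $|u_H|/h\to1$ as $\delta\to0$. The theorem
therefore covers asymptotically the whole interval between these boundaries.

\subsection{T3: abrupt regime shift}

Abruptness is treated qualitatively in Ref.~\cite{source}. Here it is
measured by the time needed for a latent excursion of fixed size.

\begin{theorem}[Abrupt shift]
\label{thm:T3}
Let $\nu>\max\{1,\nu_*\}$. Let $W$ be nondecreasing, with $\dot W\le r$ and
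$k\le U_0/2$, and let the initial state lie in $\mathcal K_-$. Then there is
at most one switch. After it, $s$ rises monotonically from $0$ to $\alpha$
within time $\varepsilon T(U_0/2)$, and $s\ge m$ from then on. For fixed
$\rho$ and $\nu>3/2$ this time is $O(\varepsilon\ln(1/\varepsilon))$,
however slow the ramp.
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{thm:T1}, $u\ge U_0/2$ after the switch.
Apply Lemma~\ref{lem:rise} and the invariance of $\mathcal K_+$. For fixed
$\nu>3/2$, both $U_0$ and $\omega$ have positive limits as
$\varepsilon\to0$, so Eq.~\eqref{eq:T} gives the stated order.
\end{proof}

\subsection{T4: prolonged state retention}

Retention is stronger if it survives changes of the input. Call a level
$\bar u$ \emph{safe} if every sufficiently negative rest state keeps $s\le0$
forever under every protocol with $u\le\bar u$. The \emph{retention margin}
$U$ is the supremum of the safe levels. Thus $U>0$ means that a choice
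survives arbitrary fluctuations of the effective input, even some that favor
the other option.

\begin{theorem}[Retention margin]
\label{thm:T4}
\leavevmode
\begin{enumerate}
\item[(a)] $U>0$ if and only if $\nu>\max\{1,\nu_*\}$, and $U<0$ if and only
if $\nu<\nu_*$.
\item[(b)] If $\nu>\max\{1,\nu_*\}$, then $U_0\le U\le\frac23\alpha^3$. If
also $\delta\nu^2\ge2$, then $U=\frac23\alpha^3$.
\item[(c)] For fixed $\nu>3/2$, both $U_0$ and $U$ tend to $\frac23-\frac1\nu$
as $\delta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:box} gives $U\le U_f$, so $U\le0$ for $\nu\le1$.
Lemmas~\ref{lem:q} and~\ref{lem:cone} give three lower bounds: $U\ge0$ for
$\nu\ge\nu_*$; $U\ge U_0$ for $\nu>\max\{1,\nu_*\}$; and
$U\ge g(-\alpha)=U_f$ for $\nu>1$ and $\delta\nu^2\ge2$.
Lemma~\ref{lem:release} gives $U<0$ for $\nu<\nu_*$. It also gives $U\le0$
for $\nu=\nu_*>1$, where $\gamma=0$. This proves (a) and (b).

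For (c), let $m_0\in(0,1)$ solve $1+m_0+m_0^2=3A$. Then $m_0<\alpha$, so
$m\to m_0$. Moreover
\begin{equation*}
g(-m_0)-g(-1)=(1-m_0)\Big[\frac{1+m_0+m_0^2}{3}-A\Big]=0 .
\end{equation*}
Hence $U_0\to g(-1)=\frac23-\frac1\nu$.

Conversely, fix a constant input $\bar u>g(-1)$. Choose $\eta\in(0,1)$ with
$g<\bar u$ on $(-\infty,-1+\eta]$. An orbit starting at rest with $s<-1$ has
$p>0$ and $dp/ds\ge a-s^2$ until $s=-1+\eta$. Integrating from $-\sqrt a$
gives $p\ge\eta^2/2$ at that point, for small $b$. On $[-1+\eta,0]$ we have
$dp/ds\ge-O(b)$ while $p\ge\eta^2/4$. The orbit therefore crosses zero, and
$\bar u$ is not safe for small $\delta$.
\end{proof}

For $\nu=2$, for example, $2U\to1/3$, whereas the equilibrium folds are
$\sqrt2/3$ apart. The folds thus give the margin exactly when
$\delta\nu^2\ge2$, but they overestimate it in the fast-slow limit.

\subsection{Cross-signature organization}

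The preceding theorems place T1, T3, and T4 above $\nu_*$ and T2 below it.
Slightly below the curve, however, the outer equilibria are still
attracting, and one system can display everything.

\begin{theorem}[Four signatures in one system]
\label{thm:all}
There is $\delta_1>0$ such that the following holds whenever
$\delta<\delta_1$ and
\begin{equation}
\nu_*-\frac{\delta}{20}\le\nu\le\nu_*-e^{-1/(3\delta)} .
\label{eq:window}
\end{equation}
Put $h=-\gamma$. Consider the linear sweep of $w$ from $-1$ to $1$ and back,
starting at equilibrium, at any sufficiently small rate $r$.
\begin{enumerate}
\item[T1.] Both legs contain switches. Every switch on the second leg lies
at least $b/30-2k>0$ below $W^\uparrow_{\rm sw}$.
\item[T3.] The first leg contains exactly one switch. It is followed by a
monotone rise from $0$ to $\alpha$ within time
$O(\varepsilon\ln(1/\delta))$, uniformly in $r$.
\end{enumerate}
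For the same parameters and readout:
\begin{enumerate}
\item[T2.] The conclusion of Theorem~\ref{thm:T2} holds in $Q_3$ for
$|u|\le4h/5$. Once $3h\le u\le3$, at most two more switches occur, so the
episode ends.
\item[T4.] At every constant input with $|w|\le b/12$ there are attracting
equilibria on both sides of the threshold. Moreover, the part of $Q_3$ with
$s\ge0$ and $p+\beta s\ge0$ is invariant while $3h\le u\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the window, $\nu\to3/2$ as $\delta\to0$. The identity in
Eq.~\eqref{eq:h} gives $h\le(1+o(1))\delta/45$, so $h\le b/60$ for small
$\delta$. Equation~\eqref{eq:uH} then gives
$u_H\ge\frac{17}{180}b\sqrt a>b/12$.

For $u<u_H$ there is an equilibrium with $s<-\sqrt a$. Its trace $a-s^2$ is
negative, and its determinant $b(s^2-A)$ is positive because $a>A$. With the
mirror statement, this proves the first part of T4.

Since $\nu\ge1$, the rectangle $Q_3$ is invariant for $|u|\le3$. In $Q_3$,
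the condition $u\ge3h$ implies $\gamma s+u\ge0$. Equation~\eqref{eq:normal}
then preserves first $\sigma\ge0$ and then $s\ge0$. This proves the second
part of T4. Every upward switch enters this quadrant, so no switch can
follow it while $3h\le u\le3$. Together with Theorem~\ref{thm:T2}, for
$\nu_0=1$ and $L=3$, this proves T2.

On the first leg of the sweep, $u=w+k$, and the initial state lies in $Q_3$.
We use Tikhonov's theorem \cite{tikhonov} in the following form: a solution
starting close to a compact branch of hyperbolic attracting equilibria stays
close to it if the parameter varies slowly enough. For small $r$ it gives
$s<0$ until $u=b/12$. Since $U_f<2/3$, Lemma~\ref{lem:box} forces a switch
well before the end of the leg. After that switch $u\ge b/12>3h$, so it is
the only one on this leg. Lemma~\ref{lem:rise}, with $u_1=b/12$, gives the
rise time. This proves T3.

On the second leg, $u=w-k$. No switch occurs while $u\ge3h$, and the mirror
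of Lemma~\ref{lem:box} forces one before the end. The separation is
therefore at least $b/12-3h-2k\ge b/30-2k$.
\end{proof}

Table~\ref{tab:regimes} collects the regimes.

\section{Discussion}

The theorems turn generative sufficiency into statements about parameter
regions and protocol classes. We comment on what they imply for the model,
the readout, and possible tests.

\subsection{One curve, several signatures}

The curve $\nu=\nu_*$ is not a local bifurcation curve when $\delta<4$. For
$\nu=2$ and $\delta<1/4$, the model has Hopf spectral boundaries, yet no
periodic orbit crosses the threshold at any constant input. Conversely, in
the window~\eqref{eq:window}, two attracting equilibria coexist with
sustained switching at the same input.

The second state variable is also needed. Consider a scalar model
$\dot x=f(x,W)$, with $f$ of class $C^1$ and monotone in $W$. Along a
solution, $X=x-\theta$ satisfies $\dot X=j(t)X+f(\theta,W(t))$ for a
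continuous function $j$. An integrating factor gives
$S(X)\le S(f(\theta,W))+1$, which is at most $2$ for monotone $W$. No such
model reproduces the recurrence of Theorem~\ref{thm:T2} under monotone
protocols.

\subsection{Dependence on the observation operator}

Theorem~\ref{thm:count}(c) covers an interval of thresholds. Some
conclusions also extend to $\kappa\ne0$. If $|\theta|+|\kappa|\sup|d|<m$,
the general readout agrees with the baseline one on $\mathcal K_\pm$, so the
bounds on the switching locations and on retention persist. If
$|\theta|+|\kappa|\sup|d|<\sqrt3$, every passage in Theorem~\ref{thm:T2} is
registered.

\subsection{Interpretive scope}

Theorem~\ref{thm:count} yields a prediction that could be falsified without
observing the latent state. Given $\mu$, $\rho$, and $\nu$, the function $u$
is determined by the protocol. A single record with $N>S(u)+2$ then excludes
the baseline model for every $\varepsilon$ with
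$\nu\ge\nu_*(\varepsilon\rho)$. A fluctuating bias $\mu(t)$ enters only
through Eq.~\eqref{eq:u}, so all statements phrased in terms of $u$ apply to
it as well. Agreement with these predictions would not identify a
psychological mechanism.

\subsection{Limitations}

Four limitations remain.
\begin{enumerate}
\item Theorems~\ref{thm:T2} and~\ref{thm:all} require small $\delta$, and we
give no numerical values for $\delta_0$ and $\delta_1$. The onset of
oscillation at constant input is not located inside the strip
$\nu_*-e^{-1/(3\delta)}<\nu<\nu_*$.
\item Theorem~\ref{thm:T2} assumes $|s|\ge\sqrt3$ initially. It does not
describe the delayed entry into oscillation under a slow ramp \cite{baer}.
\item The upper bound on $N$ is proved only for $\kappa=0$, and its
sharpness in $\nu$ only for $\theta=0$.
\item White noise is not covered, and no data are fitted.
\end{enumerate}

\section{Conclusion}

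For every timescale ratio, the sign changes of the effective input bound the
switches of the thresholded FHN system exactly when $\nu\ge\nu_*$. Above
$\max\{1,\nu_*\}$, hysteresis, abrupt shifts, and retention hold for whole
classes of protocols, with explicit bounds. Under timescale separation,
recurrent switching is present from an exponentially small distance below
the curve, and an explicit open window supports all four signatures
together. A natural next question is whether a comparable counting bound
holds for readouts that involve the slow variable.

\section*{Ethics statement}

This work is purely mathematical and involved no human or animal subjects.

\section*{Data availability}

No data were produced and no simulations were run.

\section*{Tables}

\begin{table}[ht]
\caption{Proved regimes for the baseline readout.}
\label{tab:regimes}
\centering
\small
\renewcommand{\arraystretch}{1.2}
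\begin{tabular}{|p{0.34\linewidth}|p{0.12\linewidth}|p{0.46\linewidth}|}
\hline
\textbf{Feedback} & \textbf{Range of $\delta$} &
\textbf{Observable consequence}\\
\hline
$\nu\ge\nu_*$ & all & $N\le S(u)+2$ under every protocol.\\
\hline
$\nu>\max\{1,\nu_*\}$ & all & Positive retention margin; T1, T3, and T4
with explicit bounds.\\
\hline
$\nu<\nu_*$ & all & Negative retention margin; $N=\infty$ for an input of
one sign.\\
\hline
$\nu_0\le\nu\le\nu_*-e^{-1/(3\delta)}$ & small & T2 under every protocol
with $|u|\le\vartheta|\gamma|$, from states in $Q_L$ with $|s|\ge\sqrt3$.\\
\hline
$\nu_*-\delta/20\le\nu\le\nu_*-e^{-1/(3\delta)}$ & small & T1--T4 for one
parameter set.\\
\hline
\end{tabular}
\end{table}

\end{document}
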